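\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\dfs}{\mathrel{-\mkern-6mu\prec}}
\newcommand{\sn}{{\sim}}
\newcommand{\Pl}{\mathsf{P}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\ar}[2]{\langle #1,#2\rangle}

\title{Dialogues without Repetition and their Application to\\
Defeasible Logic Programming: Warrant is EXPSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Defeasible Logic Programming (DeLP) answers a query by staging a dispute
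between a proponent and an opponent, neither of whom may repeat an argument.
A literal is warranted if the proponent wins. In this paper, we determine the
computational complexity of warrant. We study dialogues in which every attack
is an undercut, and treat the set of players who may not repeat themselves as
a parameter. If one player is restricted, the winner is given by a least
fixpoint and can be found in polynomial time. If both are restricted, the
problem is complete for exponential space. We then embed these dialogues into
DeLP. It follows that warrant is EXPSPACE-complete for ground programs and
2EXPSPACE-complete for function-free programs with variables. Hardness for
EXPSPACE holds already for three fixed defeasible rules, with only facts as
input. The results apply both to generalised specificity and to rule
priorities. In particular, warrant cannot be decided in polynomial space.
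\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Argumentation gives logic programming a way of reasoning with conflicting
rules. Derivations are regarded as arguments, conflicts as attacks, and a
conclusion is accepted if some argument for it survives a dispute. Defeasible
Logic Programming, or DeLP~\cite{GS04}, is one of the principal formalisms of
this kind. It has been implemented, and it underlies systems for possibilistic
reasoning~\cite{CSAG04}, probabilistic reasoning~\cite{SSF14} and theory
change~\cite{MRFGS13}.

Many argumentation semantics are defined by a fixpoint
operator~\cite{Dun95,PS97}, and disputes serve as their proof theory. In DeLP
the dispute is itself the definition. All acceptable lines of argument are
collected in a \emph{dialectical tree}, and a literal is \emph{warranted} if it
has an argument whose tree is won by the proponent.

How hard is it to decide warrant? The question was raised by Cecchi,
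Fillottrani and Simari~\cite{CFS06}. Later work established hardness at the
first level of the polynomial hierarchy~\cite{AGPSS21}, and PSPACE-completeness
has been reported for the marking of dialectical trees~\cite{CS11}. Polynomial
space is what one expects of a two-player game, provided that plays have
polynomial length. A program may, however, have exponentially many arguments
for a single literal, and a line may run through all of them. To our knowledge,
no lower bound beyond PSPACE has been given for ground programs, and no
completeness result for programs with variables.

Our dialogues resemble those of Schweimeier and Schroeder~\cite{SS05}. They make the
moves open to the proponent and those open to the opponent two separate
parameters of a semantics. They also distinguish symmetric \emph{rebuts} from
one-directional \emph{undercuts}, and prove that their dialogues, in which only
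the proponent may not repeat an argument, compute a least fixpoint. We make
a similar separation of the players in the ban on repetition. Although every
conflict in DeLP is a rebut, we isolate a class of programs whose defeats
behave exactly like undercuts. On this class, DeLP differs from the dialogues
of~\cite{SS05} in just one respect: the opponent may not repeat an argument
either.

We show that this difference raises the complexity from polynomial time to
exponential space. The arguments already played form a memory of exponential
size, and a short sub-dialogue can inspect any cell of it. As a result, warrant
is EXPSPACE-complete for ground programs and in data complexity, and
2EXPSPACE-complete for programs with variables. On ordered databases, DeLP
expresses exactly the Boolean queries in EXPSPACE.

Section~\ref{sec:delp} recalls DeLP. Section~\ref{sec:dialogues} introduces
dialogues with a parameterised ban on repetition, and
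Section~\ref{sec:hard} proves that the symmetric ban makes them EXPSPACE-hard.
In Section~\ref{sec:embedding} we embed these dialogues into DeLP and derive
the main results. Section~\ref{sec:related} discusses earlier work. Three
detailed proofs are deferred to Appendix~\ref{appendix}.

\section{Defeasible Logic Programming and Warrant}
\label{sec:delp}

The definitions in this section are those of Garc\'ia and Simari~\cite{GS04}.
Throughout, programs are finite and have no function symbols, and hardness
refers to polynomial-time many-one reductions.

\subsection{Arguments}

\begin{definition}
A \emph{literal} is a ground atom $a$ or its strong negation $\sn a$. A
\emph{program} is a pair $(\Pi,\Delta)$. The set $\Pi$ consists of literals,
called \emph{facts}, and of \emph{strict rules} $L_0\gets L_1,\dots,L_m$. The
set $\Delta$ consists of \emph{defeasible rules} $L_0\dfs L_1,\dots,L_m$. In
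both cases $m\ge1$. A rule with variables stands for all its ground instances
over the constants of the program.

We write $S\vdash L$ if $L$ can be obtained from the facts in $S$ by applying
rules in $S$ of either kind. The set $S$ is \emph{contradictory} if it derives
an atom and its strong negation. The set $\Pi$ must be non-contradictory.
\end{definition}

\begin{definition}
An \emph{argument} is a pair $\ar{A}{L}$, where $A$ is a minimal set of ground
rules of $\Delta$ such that $\Pi\cup A\vdash L$ and $\Pi\cup A$ is
non-contradictory. An argument $\ar{A'}{L'}$ is a \emph{subargument} of
$\ar{A}{L}$ if $A'\subseteq A$.
\end{definition}

\subsection{Notions of defeat}

Whether an attack succeeds depends on a preference relation $\succ$ between
arguments. We consider both of the criteria proposed in~\cite{GS04}.

\begin{definition}
Let $\Pi_G$ be the set of strict rules of $\Pi$, without the facts. A set $H$
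of literals derivable from $\Pi\cup\Delta$ \emph{activates} $\ar{A}{L}$ if
$\Pi_G\cup H\cup A\vdash L$. It does so \emph{non-trivially} if moreover
$\Pi_G\cup H\nvdash L$.
\begin{enumerate}
\item Under \emph{generalised specificity}, $\ar{A}{L}\succ\ar{B}{M}$ if every
set that non-trivially activates $\ar{A}{L}$ activates $\ar{B}{M}$, and some
set that non-trivially activates $\ar{B}{M}$ does not activate $\ar{A}{L}$.
\item Under \emph{rule priorities}, the program comes with a strict order $>$
on its defeasible rules, which is inherited by their instances. Then
$\ar{A}{L}\succ\ar{B}{M}$ if some rule of $A$ is above some rule of $B$, and no
rule of $B$ is above a rule of $A$.
\end{enumerate}
\end{definition}

\begin{definition}
Two literals $L$ and $M$ \emph{disagree} if $\Pi\cup\{L,M\}$ is contradictory.
Suppose that $\ar{A'}{L'}$ is a subargument of $\ar{A}{L}$, and that $L'$ and
$M$ disagree. Then an argument $\ar{B}{M}$ is
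\begin{enumerate}
\item a \emph{proper defeater} of $\ar{A}{L}$ if $\ar{B}{M}\succ\ar{A'}{L'}$;
\item a \emph{blocking defeater} of $\ar{A}{L}$ if neither of $\ar{B}{M}$ and
$\ar{A'}{L'}$ is preferred to the other.
\end{enumerate}
\end{definition}

\begin{example}
\label{ex:shop}
Take the facts $\pr{weekday}$ and $\pr{holiday}$, and the rules
\[
\pr{open}\dfs\pr{weekday},\qquad
\sn\pr{open}\dfs\pr{weekday},\pr{holiday}.
\]
Each rule forms an argument, and the two conclusions disagree. The second
argument is more specific. It is therefore a proper defeater of the first,
while the first does not defeat it.
\end{example}

\subsection{Acceptable lines and warranted literals}

\begin{definition}
\label{def:line}
An \emph{acceptable line} is a finite sequence of arguments
$\ar{A_0}{L_0},\ar{A_1}{L_1},\dots$, each a defeater of its predecessor, such
that
\begin{enumerate}
\item both $\Pi\cup\bigcup_{i\text{ even}}A_i$ and
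$\Pi\cup\bigcup_{i\text{ odd}}A_i$ are non-contradictory;
\item no argument is a subargument of an earlier one;
\item a blocking defeater can be followed only by a proper defeater.
\end{enumerate}
\end{definition}

\begin{definition}
The \emph{dialectical tree} of an argument is the tree of all acceptable lines
that start with it. A node is \emph{undefeated} if none of its children is
undefeated. A literal $L$ is \emph{warranted} if the dialectical tree of some
argument $\ar{A}{L}$ has an undefeated root.
\end{definition}

The \emph{warrant problem} asks whether a given literal is warranted by a given
program. The definition yields the following upper bounds.

\begin{proposition}
\label{prop:upper}
Under either preference criterion, the warrant problem is in EXPSPACE for
ground programs, and also when the rules are fixed and only the facts vary. For
programs with variables it is in 2EXPSPACE.
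\end{proposition}

\begin{proof}
Consider a ground program of size $n$. Whether a pair is an argument, and
whether one argument is a proper or blocking defeater of another, can be
decided in polynomial space by enumerating sets of rules and of literals. By
condition~2 of Definition~\ref{def:line}, the rule sets in an acceptable line
are distinct, so the line has length at most $2^n$. A depth-first evaluation of
the tree stores one line and tries the possible children of each node in
lexicographic order. This takes space $2^{O(n)}$. Grounding increases the size
of a program at most exponentially, and polynomially if the rules are fixed.
\end{proof}

The rest of the paper shows that these bounds are optimal.

\section{Dialogues without Repetition}
\label{sec:dialogues}

When all attacks are undercuts, an argument matters only through the assumption
it attacks and the assumptions it makes. We first describe such dialogues
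without reference to a program.

\subsection{Boards}

In the following definition, a topic stands for an assumption, and a token of
that topic for an argument against it. The players are the proponent $\Pl$ and
the opponent $\Op$. We write $\overline Z$ for the player other than $Z$.

\begin{definition}
A \emph{board} consists of finitely many \emph{topics}, each owned by a player
and equipped with finitely many \emph{schemes}. A scheme is a non-empty finite
list of \emph{slots}, and a slot is a non-empty finite set of \emph{parts}. No
part occurs twice. Each part in a scheme of player $Z$ \emph{exposes} a set of
topics of $\overline Z$.

A \emph{token} of a topic is obtained by choosing one of its schemes and one
part from each slot of that scheme. It belongs to the owner of the topic and
exposes all topics exposed by its parts. A token is \emph{simple} if its scheme
consists of one slot with one part.

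There is a distinguished topic $t_0$ of $\Pl$ which no part exposes. Its only
token $\tau_0$ is simple and is called the \emph{opening}.
\end{definition}

A board is given by listing its schemes, so it may have exponentially many
tokens.

\begin{definition}
Let $R$ be a non-empty set of players. An \emph{$R$-dialogue} is a sequence of
tokens $\tau_0,\tau_1,\dots$ in which each $\tau_{i+1}$ is a token of a topic
exposed by $\tau_i$, and no token of a player in $R$ occurs twice. A player who
has to move and cannot do so loses. We denote by $W_R$ the set of boards on
which $\Pl$ has a winning strategy for $R$-dialogues.
\end{definition}

The players necessarily alternate. Since $R$ is non-empty, the dialogues on a
board have bounded length, and exactly one player has a winning strategy.

\subsection{A hierarchy of repetition rules}

The next example shows that the outcome may depend on the number of arguments
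for a conclusion, and that dialogues may be exponentially long.

\begin{example}
\label{ex:race}
Let the opening expose a topic $u$ of $\Op$, which has one scheme with
$m\ge1$ slots of two parts each. Let $t$ be a topic of $\Pl$ which has one
scheme with $n\ge1$ such slots. All parts of $u$ expose $t$, and all parts of
$t$ expose $u$. If only one player is forbidden to repeat, that player loses.
If both are, then $\Pl$ wins iff $2^n\ge2^m$. For $m=n$ the dialogue then
consists of $2^{n+1}+1$ tokens.
\end{example}

\begin{proposition}
$W_{\{\Pl\}}\subsetneq W_{\{\Pl,\Op\}}\subsetneq W_{\{\Op\}}$.
\end{proposition}

\begin{proof}
A winning strategy of $\Pl$ remains winning if $\Op$ is given fewer moves or
$\Pl$ is given more. Example~\ref{ex:race}, with $m=n$ and with $m>n$, shows
that the inclusions are strict.
\end{proof}

The two ends of this hierarchy are easy. The proof is the correspondence
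between dialogues and least fixpoints from~\cite{PS97,SS05}, applied to topics.

\begin{proposition}
\label{prop:easy}
Membership in $W_{\{\Pl\}}$ and in $W_{\{\Op\}}$ is decidable in polynomial
time.
\end{proposition}

\begin{proof}
Let $R=\{Z\}$, and let $S$ be a set of topics of $Z$. Call a topic of
$\overline Z$ \emph{answered} by $S$ if each of its tokens exposes a member of
$S$. This holds iff each of its schemes has a slot in which every part exposes
a member of $S$. Let $F(S)$ be the set of topics of $Z$ with a token that
exposes only answered topics. This too can be tested slot by slot. Hence the
least fixpoint $J$ of the monotone operator $F$ is computable in polynomial
time.

From a topic in $J$, player $Z$ wins by always moving to a topic that entered
$J$ at an earlier stage. This strategy repeats no topic. If no exposed topic
lies in $J$, then every move of $Z$ has a reply that again exposes no topic in
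$J$, and $Z$ eventually runs out of tokens. So for $Z=\Pl$, the proponent wins
iff $t_0\in J$. For $Z=\Op$, the proponent wins iff $\tau_0$ exposes no member
of $J$.
\end{proof}

From now on $R=\{\Pl,\Op\}$. A player \emph{wins a board} if that player has a
winning strategy when no token may be repeated.

\subsection{Guards}

It is convenient to let one move disable other moves for the rest of a
dialogue.

\begin{definition}
A \emph{guarded board} is a board in which some simple tokens are designated as
\emph{flags}, and each part has a set of flags that \emph{bar} it. A token may
not be played if one of its parts is barred by a flag played earlier. The
opening is not a flag, and no flag bars it.
\end{definition}

Under the symmetric ban on repetition, guards add no power.

\begin{lemma}
\label{lem:guards}
From a guarded board one can compute, in polynomial time, a board without
guards that has the same winner.
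\end{lemma}

\begin{proof}
Informally, playing a flag forces each player to spend a special token, a key.
Whenever a player uses a part that the flag would bar, the other player may
demand that key. The demand wins if the key has been spent, and loses
otherwise. The construction and its verification are in
Appendix~\ref{appendix}.
\end{proof}

\section{Dialogues and Exponential Space}
\label{sec:hard}

We now let the players evaluate a quantified Boolean formula with exponentially
many variables. The board is too small to prescribe the order in which these
are assigned. Instead, we allow any order and enable each player to punish the
other for a move out of order.

\subsection{Succinct formulas}

\begin{definition}
Let $n\ge1$ and $N=2^n$. A \emph{succinct formula} is a formula
\[
\Phi=\forall x_0\,\exists x_1\,\forall x_2\cdots\exists x_{N-1}\;\varphi,
\]
where $\varphi$ is a conjunction of clauses with three literals each, not
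necessarily distinct. No clause contains a variable together with its negation.
The formula is given by a Boolean circuit with $3(n+1)$ inputs that recognises
the clauses of $\varphi$.
\end{definition}

\begin{lemma}
\label{lem:qbf}
Deciding whether a succinct formula is true is EXPSPACE-hard.
\end{lemma}

\begin{proof}
This is a standard consequence of the characterisation of EXPSPACE by
alternating machines~\cite{CKS81}. Appendix~\ref{appendix} gives the reduction
for the format used here.
\end{proof}

For the rest of this section, fix a succinct formula $\Phi$.

\subsection{Cards and claims}

\begin{definition}
An index $j<N$ is owned by $\Op$ if it is even, and by $\Pl$ if it is odd. A
\emph{card} is a pair $(j,b)$ with $b\in\{0,1\}$, and belongs to the owner of
$j$. Its \emph{code} has $n+1$ bits: first $b$, then $j$ in binary, so that the
last bit determines the owner.

For $0\le t\le N$, a set $U$ of cards is \emph{regular of length $t$} if it
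consists of exactly one card $(j,b)$ for each $j<t$. We then write $\Phi_U$ for
the formula that remains when $x_j$ is set to $1-b$ for every $(j,b)\in U$.
\end{definition}

Thus playing the card $(j,b)$ discards the value $b$ for $x_j$.

\begin{definition}
\label{def:claims}
Let $U$ be the set of cards played. A card \emph{favours} its owner if it is
not in $U$, and the other player if it is in $U$. The \emph{claims} of a player
$Y$ are the following triples of cards:
\begin{enumerate}
\item[(a)] $\big((j,0),(j,1),(j,1)\big)$, for each $j$ owned by $\overline Y$;
\item[(b)] $\big((j,b),(j-1,0),(j-1,1)\big)$, for each $j\ge1$ owned by
$\overline Y$ and each $b$;
\item[(c)] if $Y=\Op$, the triple $\big(c(\ell_1),c(\ell_2),c(\ell_3)\big)$ for
each clause $\ell_1\vee\ell_2\vee\ell_3$ of $\varphi$. Here, if $\ell$ is the
literal that holds when $x_j=v$, then $c(\ell)=(j,v)$ for odd $j$, and
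$c(\ell)=(j,1-v)$ for even $j$.
\end{enumerate}
A claim of $Y$ is \emph{true at $U$} if all three of its cards favour $Y$.
\end{definition}

Claims (a) and (b) accuse the other player of discarding both values of a
variable, or of skipping ahead. Claim (c) says that the opponent can falsify a
clause.

\begin{lemma}
\label{lem:claims}
Let $U$ be regular of length $t$. Let $X=\Op$ if $t$ is even, and $X=\Pl$
otherwise.
\begin{enumerate}
\item No claim of type (a) or (b) is true at $U$.
\item If $(j,b)\notin U$ is a card of $X$ and $j\ne t$, then $\overline X$ has
a true claim at $U\cup\{(j,b)\}$.
\item If a claim of type (c) is true at $U$, then $\Phi_U$ is false. For $t=N$
the converse holds as well.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The set $U$ never contains both cards of an index. If it contains a card of
index $j\ge1$, then it contains one of index $j-1$.

2. If $j<t$, then both cards of index $j$ have now been played, and (a) is
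true. If $j>t$, then $j\ge t+2$ by parity. Neither card of index $j-1$ has been
played, so (b) is true.

3. For a literal $\ell$ with an existential variable, $c(\ell)$ favours $\Op$
iff $U$ makes $\ell$ false. For a literal with a universal variable, $c(\ell)$
favours $\Op$ iff $U$ makes $\ell$ false or leaves it unassigned. A clause has
no complementary literals, so the universal player can falsify all its
unassigned literals. For $t=N$ every literal is assigned, and the claim is true
exactly when the clause is false.
\end{proof}

\subsection{Hearings}

A claim is tested in a sub-dialogue of polynomial length, which we call a
hearing. The claims of a player $Y$ are recognised by a circuit of polynomial
size. By introducing a variable for each gate, we obtain in polynomial time a
CNF formula $\psi_Y(z_1,\dots,z_m)$ with the following property. A triple of
cards is a claim of $Y$ iff its three codes, assigned to
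$z_1,\dots,z_{3(n+1)}$, extend to a satisfying assignment of $\psi_Y$.

\begin{definition}
\label{def:board}
The guarded board $B_\Phi$ has topics $\nm{cards}_Z$ and $\nm{hearing}_Z$ for
each player $Z$, both owned by $Z$. The opening exposes $\nm{cards}_\Op$ and
$\nm{hearing}_\Op$.

The topic $\nm{cards}_Z$ has one scheme with $n+1$ slots. For $r\le n$, slot
$r$ has the parts $(Z,r,0)$ and $(Z,r,1)$. The last slot has the single part
$(Z,n+1,v)$, where $v$ is the parity of the indices owned by $Z$. This part
exposes $\nm{cards}_{\overline Z}$ and $\nm{hearing}_{\overline Z}$, and the
others expose nothing. We identify the tokens of this scheme with the cards of
$Z$, through their codes.

The \emph{hearing of $Y$} consists of the steps below. Each step is a separate
topic with simple tokens, which expose the topic of the next step. The two
hearings have disjoint sets of tokens.
\begin{enumerate}
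\item At the topic $\nm{hearing}_Y$, player $Y$ plays the flag $\nm{open}_Y$.
It is barred by $\nm{open}_{\overline Y}$.
\item For $i=1,\dots,m$ in turn, $Y$ plays one of the flags $\nm{set}_Y(i,0)$
and $\nm{set}_Y(i,1)$.
\item Player $\overline Y$ plays a token naming either a clause of $\psi_Y$ or
a number $s\in\{1,2,3\}$.
\item If a clause was named, $Y$ plays a token naming one of its literals. This
token exposes nothing. It is barred by $\nm{set}_Y(i,v)$ if $z_i=v$ falsifies
the literal.
\item If $s$ was named, then for $r=1,\dots,n+1$ in turn, $\overline Y$ plays
one of the flags $\nm{fix}_Y(s,r,0)$ and $\nm{fix}_Y(s,r,1)$. The flag
$\nm{fix}_Y(s,r,v)$ is barred by $\nm{set}_Y\big((s-1)(n+1)+r,\,1-v\big)$. The
step after $\nm{fix}_Y(s,n+1,v)$ is the topic $\nm{cards}_Z$, where $Z$ owns
the indices of parity $v$.
\end{enumerate}
Between two consecutive steps of the same player we insert a new topic of the
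other player, whose only token is simple, has no guards and exposes the second
step. Finally, each part $(Z,r,v)$ is barred by the flags
$\nm{fix}_Y(s,r,1-v)$, for all $Y$ and $s$.
\end{definition}

The board $B_\Phi$ can be computed from $\Phi$ in polynomial time.

\begin{lemma}
\label{lem:hearing}
Suppose that only the opening and a set $U$ of cards have been played, and that
$Y$ now plays $\nm{open}_Y$. Then $Y$ has a winning strategy from this position
iff some claim of $Y$ is true at $U$.
\end{lemma}

\begin{proof}
In step~2, player $Y$ chooses an assignment to $z_1,\dots,z_m$, and thereby
three cards $c_1,c_2,c_3$. If $\overline Y$ names a clause, then $Y$ can move
iff the assignment satisfies that clause. In this case $Y$ wins, since the move
exposes nothing.

Suppose that $\overline Y$ names $s$. Exactly one flag is available at each
point of step~5, and these flags spell the code of $c_s$. Afterwards every card
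other than $c_s$ is barred, and the owner $Z$ of $c_s$ must move at
$\nm{cards}_Z$. If $c_s\in U$, then $Z$ loses. Otherwise $Z$ plays $c_s$, which
exposes $\nm{cards}_{\overline Z}$ and $\nm{hearing}_{\overline Z}$. All cards
of $\overline Z$ are barred, and $\nm{open}_{\overline Z}$ has either been
played or is barred by $\nm{open}_Y$. Hence $\overline Z$ loses. In both cases,
the winner is the player whom $c_s$ favours at $U$.

So $Y$ wins iff there is a satisfying assignment of $\psi_Y$ all three of whose
cards favour $Y$. This means that $Y$ has a true claim.
\end{proof}

\subsection{Equivalence of truth and winning}

\begin{theorem}
\label{thm:boards}
Deciding whether $\Pl$ wins a board is EXPSPACE-complete.
\end{theorem}

\begin{proof}
There are at most exponentially many tokens, so depth-first search gives the
upper bound. For hardness, by Lemmas~\ref{lem:guards} and~\ref{lem:qbf}, it
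suffices to show that $\Pl$ wins $B_\Phi$ iff $\Phi$ is true.

Consider a position in which only the opening and a regular set $U$ of length
$t$ have been played. The player $X$ to move is $\Op$ iff $t$ is even. We show
by downward induction on $t$ that $\Pl$ wins from this position iff $\Phi_U$ is
true.

Player $X$ can play a card or open a hearing. A card of index other than $t$
loses, by Lemma~\ref{lem:claims}(2) and Lemma~\ref{lem:hearing}. By
Lemma~\ref{lem:claims}(1) and Lemma~\ref{lem:hearing}, a hearing wins exactly
when $X=\Op$ and a claim of type (c) is true at $U$.

\emph{Base case $t=N$:} Here $X=\Op$, and there is no card of index $t$. So
$\Op$ wins iff a claim of type (c) is true. By Lemma~\ref{lem:claims}(3), this
holds iff $\Phi_U$ is false.

\emph{Induction step, $t$ odd:} Here $X=\Pl$, and only the two cards of index
$t$ can win. By the induction hypothesis, one of them wins iff some value of
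$x_t$ makes the remaining formula true. As $x_t$ is existential, this holds iff
$\Phi_U$ is true.

\emph{Induction step, $t<N$ even:} Here $X=\Op$, and $x_t$ is universal. By the
induction hypothesis, a card of index $t$ wins for $\Op$ iff it leaves a false
formula, and such a card exists iff $\Phi_U$ is false. By
Lemma~\ref{lem:claims}(3), a hearing can win only if $\Phi_U$ is false. So
$\Op$ wins iff $\Phi_U$ is false.

The case $t=0$ proves the theorem.
\end{proof}

\section{Dialogues and DeLP}
\label{sec:embedding}

We next turn a board into a program. Tokens become paths in an acyclic graph,
and the pattern of Example~\ref{ex:shop} makes every defeat one-directional.

\subsection{A program with three rules}

\begin{definition}
\label{def:graph}
The \emph{graph} of a board has a node for each topic and a node $\pr{end}$.
Its edges are labelled by topics or by a new symbol $\pr{nil}$. For each scheme
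of a topic $t$, with $k$ slots, let $y_0=t$ and $y_k=\pr{end}$, and add new
nodes $y_1,\dots,y_{k-1}$. For each part in slot $i$, add a directed path from
$y_{i-1}$ to $y_i$ with new inner nodes. It has two edges labelled $\pr{nil}$,
and one edge labelled $u$ for each topic $u$ that the part exposes.
\end{definition}

The graph is acyclic, has polynomial size, and has no edges into topics. The
paths from a topic $t$ to $\pr{end}$ correspond bijectively to the tokens of
$t$. Apart from $\pr{nil}$, the labels on such a path are the topics that the
token exposes.

\begin{definition}
Let $\Delta_0$ consist of the rules
\[
\begin{array}{lrcl}
\rho_1: & h(T) & \dfs & \pr{topic}(T)\\
\rho_2: & \sn h(T) & \dfs & \pr{topic}(T),\ w(T)\\
\rho_3: & w(X) & \dfs & \pr{link}(X,U,Y),\ h(U),\ w(Y)
\end{array}
\]
When rule priorities are used, the only priority is $\rho_2>\rho_1$.

Let $\Pi$ consist of the fact $w(\pr{end})$, together with facts and strict
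rules in which neither strong negation nor the predicates $h$ and $w$ occur. We
say that $\Pi$ \emph{presents} a board if
\begin{enumerate}
\item $\Pi\vdash\pr{topic}(t)$ iff $t$ is a topic or $\pr{nil}$;
\item $\Pi\vdash\pr{link}(x,u,y)$ iff the graph of the board has an edge from
$x$ to $y$ with label $u$.
\end{enumerate}
We also allow nodes and labels to be named by tuples of constants of a fixed
length. Each variable of $\Delta_0$ is then replaced by a tuple of variables.
\end{definition}

The following theorem identifies the dialectical tree with the game tree of the
board.

\begin{theorem}
\label{thm:embedding}
Suppose that $\Pi$ presents a board $B$. Under either preference criterion,
$\sn h(t_0)$ is warranted by $(\Pi,\Delta_0)$ iff $\Pl$ wins $B$.
\end{theorem}

\begin{proof}
Informally, the arguments for $\sn h(t)$ are the tokens of $t$. Each of them is
preferred to the only argument for $h(t)$. It therefore properly defeats the
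tokens that expose $t$, and is not defeated at its own conclusion.
Conditions~1 and~3 of Definition~\ref{def:line} always hold, and condition~2
says that no token is repeated. The details are in Appendix~\ref{appendix}.
\end{proof}

\begin{remark}
\label{rem:normal}
The graph also defines a normal logic program, with the fact $\pr{end}$ and a
rule $x\gets y,\pr{not}\ u$ for each edge from $x$ to $y$ with label $u$. Its
minimal arguments for a topic are the tokens of that topic. One token undercuts
another iff the latter exposes the topic of the former. The
$\nm{u}/\nm{u}$-dialogues of~\cite{SS05} that start with $\tau_0$ are therefore
our $\{\Pl\}$-dialogues. Proposition~\ref{prop:easy} and
Theorem~\ref{thm:boards} show what extending their ban on repetition to the
opponent costs.
\end{remark}

\subsection{The complexity of warrant}

For programs with variables we use two classical facts about Datalog, that is,
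about strict rules without negation~\cite{DEGV01}.
\begin{description}
\item[(D1)] Fix a deterministic Turing machine that runs in exponential time.
From an input one can compute, in polynomial time, a Datalog program over the
constants $0,1$ that derives $\pr{tape}(\bar a)$ iff the cell with binary
address $\bar a$ finally holds a $1$. This is the simulation which shows that
Datalog is EXPTIME-hard.
\item[(D2)] Call a database \emph{ordered} if it has a successor relation on
its domain, distinct constants $0$ and $1$ for the first and last element, and
the complement of each input relation. Every polynomial-time query on ordered
databases is defined by a fixed Datalog program.
\end{description}

We can now state the main result.

\begin{theorem}
\label{thm:main}
Under generalised specificity, and also under rule priorities, the warrant
problem is
\begin{enumerate}
\item EXPSPACE-complete for the fixed rules $\Delta_0$, with a set of positive
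facts as input;
\item EXPSPACE-complete for ground programs, even without strict rules;
\item 2EXPSPACE-complete for programs with variables.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are given by Proposition~\ref{prop:upper}.

1. Every board is presented by a set of positive facts that is computable in
polynomial time. Apply Theorems~\ref{thm:boards} and~\ref{thm:embedding}.

2. The rules of $\Delta_0$ have at most three variables, so the programs of
part~1 can be grounded in polynomial time.

3. Let $\mathcal L$ be a language in 2EXPSPACE. For a suitable polynomial $p$,
padding each word $e$ to length $2^{p(|e|)}$ gives a language in EXPSPACE. By
Theorem~\ref{thm:boards}, we can thus compute from $e$, in exponential time, a
board that $\Pl$ wins iff $e\in\mathcal L$. Name the nodes of its graph and the
label $\pr{nil}$ by bit strings of a length $q$ polynomial in $|e|$, with
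$\pr{end}=0^q$ and $t_0=1^q$.

A machine running in exponential time can write down the truth tables of
$\pr{topic}$ and $\pr{link}$. Let it store the entry for $\pr{topic}(\bar x)$
at the address $0\,\bar x\,0^{2q}$, and the entry for
$\pr{link}(\bar x,\bar u,\bar y)$ at the address $1\,\bar x\,\bar u\,\bar y$.
Take the program supplied by (D1), and add the fact $w(0^q)$ and the strict
rules
\[
\pr{topic}(\bar X)\gets\pr{tape}(0,\bar X,0^{2q}),\qquad
\pr{link}(\bar X,\bar U,\bar Y)\gets\pr{tape}(1,\bar X,\bar U,\bar Y),
\]
with addresses padded by leading zeros if necessary. The resulting set $\Pi$ is
computable in polynomial time and presents the board. By
Theorem~\ref{thm:embedding}, $\sn h(1^q)$ is warranted iff $e\in\mathcal L$.
\end{proof}

The same reduction determines the expressive power of the language.

\begin{corollary}
\label{cor:capture}
Under either preference criterion, a Boolean query on ordered databases is in
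EXPSPACE iff there are a fixed program and a fixed literal such that the query
holds of a database exactly when the program, together with that database,
warrants the literal.
\end{corollary}

\begin{proof}
One direction is Proposition~\ref{prop:upper}. For the other,
Theorem~\ref{thm:boards} maps each database in polynomial time to a board that
$\Pl$ wins iff the query holds. For a sufficiently large fixed $q$, we can name
its nodes and $\pr{nil}$ by $q$-tuples of domain elements, with
$\pr{end}=0^q$ and $t_0=1^q$. Then $\pr{topic}$ and $\pr{link}$ are
polynomial-time queries. By (D2) they are defined by fixed strict rules. Add
$w(0^q)$ and $\Delta_0$, and apply Theorem~\ref{thm:embedding}.
\end{proof}

Finally, we obtain limits on translations of DeLP into other formalisms. The
first needs no unproved assumption.

\begin{corollary}
\label{cor:translate}
Warrant for ground programs is not in PSPACE, and hence has no polynomial-time
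reduction to propositional answer set programming or to quantified Boolean
formulas. Unless $\mathrm{EXPTIME}=\mathrm{EXPSPACE}$, it has no
exponential-time reduction to acceptance under the grounded semantics of an
explicitly given argumentation framework.
\end{corollary}

\begin{proof}
By the space hierarchy theorem, $\mathrm{PSPACE}\ne\mathrm{EXPSPACE}$, and the
first two target problems are in PSPACE. The grounded extension of an
explicitly given framework is computable in polynomial time.
\end{proof}

\section{Related Work}
\label{sec:related}

Cecchi, Fillottrani and Simari~\cite{CFS06} analysed DeLP through a game
semantics. They studied the recognition and the existence of arguments, and
raised the questions of the data and combined complexity of the full system.
Alfano et al.~\cite{AGPSS21} proved hardness results at the first level of the
polynomial hierarchy as part of their work on incremental computation.
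Theorem~\ref{thm:main} gives matching upper and lower bounds for warrant.

Cecchi and Simari~\cite{CS11} report that marking a dialectical tree is
PSPACE-complete. We do not use this result, and we have not compared its input
conventions with ours. For ground programs whose lines have polynomial length,
the algorithm of Proposition~\ref{prop:upper} does run in polynomial space.
Corollary~\ref{cor:translate} excludes such a bound when the input is an
arbitrary program under the definitions of~\cite{GS04}.

The dialogues of Prakken and Sartor~\cite{PS97} forbid repetition to the
proponent only. Schweimeier and Schroeder~\cite{SS05} generalised them to
arbitrary pairs of notions of attack. Our boards abstract their undercut
dialogues, and Proposition~\ref{prop:easy} adapts their soundness and
completeness theorem. Garc\'ia, Prakken and Simari~\cite{GPS20} compare warrant
with the grounded semantics and propose a grounded variant of DeLP.
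Corollary~\ref{cor:translate} adds a computational difference to this
comparison. Simulating default negation by a weak rule and a stronger
exception, as $\rho_1$ and $\rho_2$ do, is a known device~\cite{DK95}.

Other defeasible formalisms are much easier. Propositional defeasible logic has
linear complexity~\cite{Mah01}. Hirsch and Gorogiannis~\cite{HG10} proved
PSPACE-completeness of warrant for argument trees over classical propositional
logic. In those trees each argument must contribute a new premise, which keeps
the branches short.

Our lower bound also draws on the theory of combinatorial games. Testing a
truth value by sending a player back to a move that may have been used is due
to Schaefer's analysis of Geography~\cite{Sch78}. Robson~\cite{Rob84} showed
that a ban on repeated positions can make a game EXPSPACE-complete, and the
effect of succinct encodings is well known~\cite{PY86}. In such games a
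position is a long string, and the rules relate it to the next position. A
board has only polynomially many topics, and the choice among the tokens of a
topic is not constrained by the preceding token. Claims and hearings are what
allow us to enforce an order of play in spite of this.

\section{Conclusion and Further Work}

We have determined the complexity of warrant in DeLP, and varied the ban on
repetition separately for the two players. The results are as follows.
\begin{itemize}
\item First, undercut dialogues on a board are decidable in polynomial time
when one player may not repeat, and EXPSPACE-complete when neither may.
\item Second, three defeasible rules reproduce the latter dialogues in DeLP,
under both standard preference criteria.
\item Third, warrant is EXPSPACE-complete for ground programs and in data
complexity, and 2EXPSPACE-complete for programs with variables.
\item Fourth, DeLP expresses exactly the Boolean EXPSPACE queries on ordered
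databases.
\end{itemize}

The lower bounds use neither blocking defeaters nor the consistency requirement
on each player's arguments. They do depend on regarding two derivations of one
literal as different arguments, and on forbidding repetition to both players.
It would be useful to classify variants of DeLP that define repetition
differently, and to find syntactic conditions under which warrant agrees with a
least fixpoint semantics.

\begin{thebibliography}{99}

\bibitem{AGPSS21} G.~Alfano, S.~Greco, F.~Parisi, G.~I. Simari and G.~R.
Simari. Incremental computation for structured argumentation over dynamic DeLP
knowledge bases. \emph{Artificial Intelligence} 300, 2021.

\bibitem{CFS06} L.~A. Cecchi, P.~R. Fillottrani and G.~R. Simari. On the
complexity of DeLP through game semantics. In \emph{Proc.\ 11th International
Workshop on Nonmonotonic Reasoning}, 2006.

\bibitem{CS11} L.~A. Cecchi and G.~R. Simari. DeLP marking procedure for
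dialectical trees is PSPACE-complete. In \emph{Congreso Argentino de Ciencias
de la Computaci\'on}, 2011.

\bibitem{CKS81} A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer. Alternation.
\emph{Journal of the ACM} 28, 114--133, 1981.

\bibitem{CSAG04} C.~I. Ches\~nevar, G.~R. Simari, T.~Alsinet and L.~Godo. A
logic programming framework for possibilistic argumentation with vague
knowledge. In \emph{Proc.\ UAI}, 2004. arXiv:1207.4123.

\bibitem{DEGV01} E.~Dantsin, T.~Eiter, G.~Gottlob and A.~Voronkov. Complexity
and expressive power of logic programming. \emph{ACM Computing Surveys} 33,
374--425, 2001.

\bibitem{DK95} Y.~Dimopoulos and A.~C. Kakas. Logic programming without
negation as failure. In \emph{Proc.\ International Logic Programming
Symposium}, 1995.

\bibitem{Dun95} P.~M. Dung. On the acceptability of arguments and its
fundamental role in nonmonotonic reasoning, logic programming and $n$-person
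games. \emph{Artificial Intelligence} 77, 321--357, 1995.

\bibitem{GPS20} A.~J. Garc\'ia, H.~Prakken and G.~R. Simari. A comparative
study of some central notions of ASPIC$^+$ and DeLP. \emph{Theory and Practice
of Logic Programming} 20, 2020.

\bibitem{GS04} A.~J. Garc\'ia and G.~R. Simari. Defeasible logic programming:
an argumentative approach. \emph{Theory and Practice of Logic Programming} 4,
95--138, 2004. arXiv:cs/0302029.

\bibitem{HG10} R.~Hirsch and N.~Gorogiannis. The complexity of the warranted
formula problem in propositional argumentation. \emph{Journal of Logic and
Computation} 20, 481--499, 2010.

\bibitem{Mah01} M.~J. Maher. Propositional defeasible logic has linear
complexity. \emph{Theory and Practice of Logic Programming} 1, 691--711, 2001.

\bibitem{MRFGS13} M.~O. Moguillansky, N.~D. Rotstein, M.~A. Falappa, A.~J.
Garc\'ia and G.~R. Simari. Dynamics of knowledge in DeLP through argument
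theory change. arXiv:1111.6883, 2011.

\bibitem{PY86} C.~H. Papadimitriou and M.~Yannakakis. A note on succinct
representations of graphs. \emph{Information and Control} 71, 181--185, 1986.

\bibitem{PS97} H.~Prakken and G.~Sartor. Argument-based extended logic
programming with defeasible priorities. \emph{Journal of Applied Non-Classical
Logics} 7, 25--75, 1997.

\bibitem{Rob84} J.~M. Robson. Combinatorial games with exponential space
complete decision problems. In \emph{Proc.\ Mathematical Foundations of
Computer Science}, 498--506, 1984.

\bibitem{Sch78} T.~J. Schaefer. On the complexity of some two-person
perfect-information games. \emph{Journal of Computer and System Sciences} 16,
185--225, 1978.

\bibitem{SS05} R.~Schweimeier and M.~Schroeder. A parameterised hierarchy of
argumentation semantics for extended logic programming and its application to
the well-founded semantics. \emph{Theory and Practice of Logic Programming} 5,
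207--242, 2005.

\bibitem{SSF14} P.~Shakarian, G.~I. Simari and M.~A. Falappa. Belief revision
in structured probabilistic argumentation. arXiv:1401.1475, 2014.

\end{thebibliography}

\appendix

\section{Proofs of Theorems}
\label{appendix}

\noindent\textbf{Lemma~\ref{lem:guards}.}
\emph{From a guarded board one can compute, in polynomial time, a board without
guards that has the same winner.}

\begin{proof}
For each flag $f$ and each player $Z$, add the five simple tokens listed below.
The tokens $\nm{trap}(f,Z)$ and $\nm{go}(f,Z)$ share a new topic. Each of the
other three is the only token of a new topic.
\[
\begin{array}{l|c|l}
\text{token} & \text{owner} & \text{exposes the topic of}\\\hline
\nm{key}(f,Z) & Z & \nm{echo}(f,Z)\\
\nm{echo}(f,Z) & \overline Z & \nm{trap}(f,Z)\text{ and }\nm{go}(f,Z)\\
\nm{trap}(f,Z) & Z & \nm{check}(f,Z)\\
\nm{check}(f,Z) & \overline Z & \nm{key}(f,Z)\\
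\nm{go}(f,Z) & Z & \text{(see below)}
\end{array}
\]
Suppose that $f$ belongs to $X$ and exposes the set $E$ in the guarded board.
In the new board, let $f$ expose the topic of $\nm{key}(f,\overline X)$
instead. Let $\nm{go}(f,\overline X)$ expose the topic of $\nm{key}(f,X)$, and
let $\nm{go}(f,X)$ expose $E$. The move $f$ is thus followed by a
\emph{detour} of six moves:
\[
\nm{key}(f,\overline X),\ \nm{echo}(f,\overline X),\ \nm{go}(f,\overline X),\
\nm{key}(f,X),\ \nm{echo}(f,X),\ \nm{go}(f,X).
\]
After these changes, let every part of a player $Z$ that is barred by $f$
additionally expose the topic of $\nm{check}(f,Z)$. This includes the parts of
flags. Then drop all guards. The construction takes polynomial time.

Let $Y$ win the guarded board. On the new board, $Y$ follows a winning strategy
and completes the detour after each flag. As long as $\overline Y$ also
completes the detours and plays only moves that are legal on the guarded board,
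$Y$ always has a move and wins. Consider the first deviation of $\overline Y$.
Before it, no $\nm{check}$ or $\nm{trap}$ token has been played. There are
three cases.

\emph{Case 1: $\overline Y$ plays an original token that is barred by an
earlier flag $f$.} Original tokens cannot be played inside a detour, so the
detour of $f$ is complete. Player $Y$ replies with $\nm{check}(f,\overline Y)$.
The only token of the exposed topic is $\nm{key}(f,\overline Y)$, which has
been played. So $\overline Y$ loses.

\emph{Case 2: $\overline Y$ plays $\nm{check}(f,Y)$.} The preceding move was an
original token of $Y$ with a part barred by $f$. This move was legal on the
guarded board, so $f$ was not played before it, and the detour of $f$ is
unused. Player $Y$ plays $\nm{key}(f,Y)$, the reply $\nm{echo}(f,Y)$ is forced,
and $Y$ plays $\nm{trap}(f,Y)$. Now $\overline Y$ would have to repeat
$\nm{check}(f,Y)$, and loses.

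\emph{Case 3: $\overline Y$ plays $\nm{trap}(f,\overline Y)$ during a detour.}
Player $Y$ replies with $\nm{check}(f,\overline Y)$. The token
$\nm{key}(f,\overline Y)$ was played earlier in this detour, so $\overline Y$
loses.

Hence $Y$ also wins the new board.
\end{proof}

\noindent\textbf{Lemma~\ref{lem:qbf}.}
\emph{Deciding whether a succinct formula is true is EXPSPACE-hard.}

\begin{proof}
Every language in EXPSPACE is accepted by an alternating Turing machine in
exponential time~\cite{CKS81}. We may assume that the machine has one tape and
two choices at every step, and that it alternates strictly, beginning with a
universal step. We may also assume that it idles after reaching its decision.
On a given input, let $T$ be an exponential bound on its running time. Then the
input is accepted iff
\[
\forall x_0\,\exists x_1\cdots x_{T-1}:\quad
\text{the run with the choices }x_0,\dots,x_{T-1}\text{ accepts}.
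\]

Describe a run by a table with $T+1$ rows and exponentially many columns. Each
entry is a tape symbol, together with the state if the head is on that cell.
The two border columns hold a fixed marker. An inner entry of row $i+1$ is
$\delta_v(a,b,c)$, where $a,b,c$ are the three neighbouring entries in row $i$,
$v$ is the value of $x_i$, and $\delta_0,\delta_1$ depend only on the machine.
Introduce a variable $y_{i,j,a}$ for each row $i$, column $j$ and possible
entry $a$. Take the following clauses:
\begin{enumerate}
\item $y_{i,j,a}$, for the prescribed entries of row $0$ and of the border;
\item $y_{i,j-1,a}\wedge y_{i,j,b}\wedge y_{i,j+1,c}\wedge(x_i=v)\rightarrow
y_{i+1,j,\delta_v(a,b,c)}$, for $i<T$ and every inner column $j$;
\item $\neg y_{T,j,a}$, whenever $a$ contains a non-accepting state.
\end{enumerate}
For fixed choices, the least assignment satisfying the first two groups
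describes exactly the table of the run. So all clauses can be satisfied iff the
run accepts.

Split each clause of the second group into three clauses of length three, using
two new variables indexed by $(i,j,a,b,c,v)$. Pad the unit clauses by repeating
their literal. Rename all variables other than $x_0,\dots,x_{T-1}$ as variables
$x_k$ with odd $k>T$, by writing their indices in binary fields of fixed
length. They are then existentially quantified after all the choices, and the
remaining $x_k$ do not occur in any clause. No clause has complementary
literals. The indices have polynomial length, and whether three literals form
a clause can be tested in polynomial time. A circuit for this test can
therefore be constructed in polynomial time.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:embedding}.}
\emph{Suppose that $\Pi$ presents a board $B$. Under either preference
criterion, $\sn h(t_0)$ is warranted by $(\Pi,\Delta_0)$ iff $\Pl$ wins $B$.}

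\begin{proof}
\emph{Disagreement.} The only negative literals derivable from the program have
the form $\sn h(t)$, and $\Pi$ contains neither $h$ nor strong negation. Hence
two derivable literals disagree iff they are $h(t)$ and $\sn h(t)$ for some
$t$.

\smallskip
\emph{Arguments.} For a topic $t$, and for $t=\pr{nil}$, let $D_t$ consist of
the instance of $\rho_1$ for $t$. Then $\ar{D_t}{h(t)}$ is the only argument
for $h(t)$. For a token $\tau$ of $t$, let $A_\tau$ consist of the instance of
$\rho_2$ for $t$, the instances of $\rho_3$ for the edges on the path of
$\tau$, and the instances of $\rho_1$ for the labels on that path.

We have $\Pi\cup A_\tau\vdash\sn h(t)$. This set is non-contradictory, because
$\tau$ exposes only topics of the other player, so that $t$ is not a label on
its path. Conversely, trace any derivation of $\sn h(t)$ backwards through the
$w$-atoms until it reaches $w(\pr{end})$. This shows that the rules it uses
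include $A_\tau$ for some token $\tau$ of $t$. In particular,
$\sn h(\pr{nil})$ is not derivable.

If $A_\sigma\subseteq A_\tau$, then the two sets have the same instance of
$\rho_2$, so $\sigma$ and $\tau$ have the same topic. Moreover, every edge of
the path of $\sigma$ lies on the path of $\tau$. As the paths have the same
ends, $\sigma=\tau$. It follows that the arguments for $\sn h(t)$ are exactly
the pairs $\ar{A_\tau}{\sn h(t)}$ for the tokens $\tau$ of $t$, and that no
token gives a subargument of a different token. We abbreviate these arguments
to $A_\tau$, and $\ar{D_t}{h(t)}$ to $D_t$.

\smallskip
\emph{Preference.} Let $\tau$ be a token of $t$. We show that
$A_\tau\succ D_t$ and $D_t\nsucc A_\tau$. For rule priorities this holds
because $A_\tau$ contains an instance of $\rho_2$, while $D_t$ contains only an
instance of $\rho_1$.

For specificity, let $H$ activate $A_\tau$ non-trivially. Then $\sn h(t)$ is
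obtained by $\rho_2$, so $\pr{topic}(t)$ is derived. The heads of defeasible
rules do not occur in strict rules, so already
$\Pi_G\cup H\vdash\pr{topic}(t)$. Thus $H$ activates $D_t$. On the other hand,
$H'=\{\pr{topic}(t)\}$ activates $D_t$ non-trivially. It does not activate
$A_\tau$: neither $H'$ nor $\Pi_G$ supplies a $w$-atom, and every instance of
$\rho_2$ and $\rho_3$ has one in its body. Hence $A_\tau\succ D_t$, and the set
$H'$ also shows that $D_t\nsucc A_\tau$.

\smallskip
\emph{Defeat.} The subarguments of $A_\tau$ whose conclusions involve $h$ are
$A_\tau$ itself and the $D_u$ for the labels $u$ on its path. The only argument
that disagrees with the conclusion of $A_\tau$ is $D_t$. By the previous step,
it is neither a proper nor a blocking defeater. The arguments that disagree
with $h(u)$ are the $A_\sigma$ for the tokens $\sigma$ of $u$. Each of them is
a proper defeater, and not a blocking one. So the defeaters of $A_\tau$ are
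exactly the $A_\sigma$ such that $\tau$ exposes the topic of $\sigma$.

\smallskip
\emph{Lines.} Consider a sequence of arguments that starts with $A_{\tau_0}$,
each defeating its predecessor. Its members correspond to tokens of $\Pl$ and
$\Op$ in alternation. Together with $\Pi$, the arguments of a player $Z$ derive
$\sn h(t)$ only for topics $t$ of $Z$. They derive $h(u)$ only for topics $u$
of $\overline Z$ and for $u=\pr{nil}$. So condition~1 of
Definition~\ref{def:line} holds. Condition~3 holds because there are no
blocking defeaters. Condition~2 holds iff no token is repeated. The acceptable
lines that start with $A_{\tau_0}$ are therefore exactly the
$\{\Pl,\Op\}$-dialogues on $B$.

\smallskip
\emph{Warrant.} By induction from the leaves, a node of the dialectical tree is
undefeated iff the player who made the last move has a winning strategy from
that position. Since $A_{\tau_0}$ is the only argument for $\sn h(t_0)$, and
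$\tau_0$ is a move of $\Pl$, the theorem follows.
\end{proof}

\end{document}
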